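\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cL}{\mathcal L}

\title{\textsc{A Tits Alternative for\\ Pseudo Algebraically Closed Extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
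\maketitle

\chapter{Introduction}

\section{Background and Motivation}

\subsection{PAC Extensions}
Write $K_s$ for the separable closure of a field $K$ and $\Gal(K)$ for its absolute Galois group. The following notion is due to Jarden and Razon \cite{JR}.

\begin{definition}\label{def:PAC}
An extension $M/K$ is \textbf{pseudo algebraically closed (PAC)} if, whenever $V$ is a geometrically integral $M$-variety of dimension $e\geq1$ and $\nu\colon V\dashrightarrow\Aff^e$ is dominant and separable, some point of $V(M)$ is mapped by $\nu$ into $K^e$. A field $K$ is PAC if $K/K$ is.
\end{definition}

The basic examples come from random Galois automorphisms; see \cite{JR} and \cite[Theorem 18.5.6]{FJ}.

\begin{known}\label{thm:JR}
Let $K$ be a countable Hilbertian field. For almost all $\sigma\in\Gal(K)$ the fixed field $K_s(\sigma)$ is a PAC extension of $K$, and $\langle\sigma\rangle\cong\hat\Z$.
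\end{known}

Bary-Soroker's thesis \cite{BS} pursues two questions: which fields have PAC extensions, and how $\Gal(M)$ can lie inside $\Gal(K)$. It reduces both to separable algebraic extensions, and we consider only those. Call $M/K$ \textbf{nontrivial} if $K\ne M\neq K_s$. The next statement collects parts of Theorems II and VI of \cite{BS}.

\begin{known}\label{thm:BS}
\begin{enumerate}
\item The Galois closure of a nontrivial PAC extension $M/K$ is $K_s$.
\item If $K$ is a PAC field, then $M/K$ is PAC exactly when $(\Gal(M),\Gal(K))$ is a projective pair. Every projective pair arises in this way.
\end{enumerate}
\end{known}

Part (a) shows that a field with abelian absolute Galois group has no nontrivial PAC extension. It leaves room for prosolvable groups, and part (b) says nothing unless $K$ is already known to be PAC.

\subsection{Ample Fields}
A field $K$ is \textbf{ample} (or large) if every smooth $K$-curve with a rational point has infinitely many. Over such a field every finite split embedding problem has a regular solution \cite{Pop96}. One would therefore like to recognize ampleness from the absolute Galois group. The model for this is a criterion of Colliot-Th\'el\`ene \cite{CT}, extended to imperfect fields by Jarden \cite{Jar}.

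\begin{known}\label{thm:CT}
If $\Gal(K)$ is a pro-$\ell$ group, then $K$ is ample.
\end{known}

Koenigsmann conjectures the same for every infinite field with finitely generated absolute Galois group; see \cite{JK,BF}. In another direction, Johnson \cite{Joh} recently studied fields whose absolute Galois group has order prime to some $p$, and obtained Zariski dense sets of rational points on abelian varieties over them. His argument splits a divisor on a curve into rational parts. It does not control their degrees, so it gives points on the Jacobian rather than on the curve.

\section{The Galois Structure of PAC Extensions}
Our main result ties the two subjects together. A nontrivial PAC extension forces $\Gal(K)$ to contain a nonabelian free profinite group, with one kind of exception. In the exceptional case, curves over $K$ behave as they do over a field with pro-$\ell$ absolute Galois group.

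\begin{main}\label{thm:main}
Let $M/K$ be a nontrivial PAC extension of an arbitrary field $K$. Then at least one of the following holds.
\begin{enumerate}
\item There is a finite separable extension $L/K$ such that, for infinitely many $m$, one of $A_m$, $S_m$ is a Galois group over $L$. Consequently $\Gal(K)$ contains every projective profinite group of at most countable rank as a closed subgroup.
\item There is a prime $\ell$ such that $\Gal(M)$ is a free pro-$\ell$ group, and every smooth geometrically integral $K$-curve with a closed point of degree prime to $\ell$ has infinitely many $K$-rational points. In particular, $K$ is ample.
\end{enumerate}
\end{main}

Thus (b) holds whenever $\Gal(K)$ does not contain the free profinite group $\hat F_2$. This includes the cases where $\Gal(K)$ is prosolvable, has order prime to some $p$, or fails to involve some finite group. Case (b) does occur with $K$ not PAC and with every prime dividing the order of $\Gal(K)$ (Example~\ref{ex:sharp}).

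The group theoretic half of Theorem~\ref{thm:main} is close in spirit to Pop's theorem on prosolvable subgroups of free profinite products \cite{Pop95}. No free product decomposition is available here. Its role is played by a relative form of Razon's descent theorem \cite{Raz}, which is Proposition~\ref{prop:extend} below.

\section{Rational Points}
The diophantine half holds under a weaker hypothesis, which concerns only the quotients of $\Gal(K)$.

\begin{main}\label{thm:points}
Let $M/K$ be a PAC extension such that $\Z_\ell$ is a quotient of $\Gal(M)$. Assume that only finitely many alternating and symmetric groups are Galois groups over $K$. Let $C$ be a smooth geometrically integral curve over $K$. Then $C$ has a closed point whose degree is a power of $\ell$. If $C$ has a closed point of degree prime to $\ell$, then $C(K)$ is infinite.
\end{main}

As in \cite{CT,Jar,Joh}, we study the Galois action on the members of a complete linear system. The weak Hilbert irreducibility theorem of \cite{BS} uses a PAC extension to make this action transitive. We use it instead to insert a cycle that moves all points but one. For suitable degrees the only transitive groups containing such a cycle are alternating and symmetric, so the remaining point has to be rational.

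\section{Random Automorphisms}
The bottom theorem \cite[Theorem IV]{BS} says that a random field $K_s(\sigma)$ is not a proper finite separable extension of a subfield, when $K$ is infinite and finitely generated. Theorem~\ref{thm:main} gives information about subfields of infinite codegree as well. The null set below does not depend on $H$.

\begin{main}\label{thm:random}
Let $K$ be a countable Hilbertian field. Almost all $\sigma\in\Gal(K)$ have the following properties.
\begin{enumerate}
\item Every closed subgroup of $\Gal(K)$ that properly contains $\langle\sigma\rangle$ contains $\hat F_2$. In particular, $\langle\sigma\rangle$ is a maximal prosolvable subgroup of $\Gal(K)$.
\item Every closed subgroup $H$ of $\Gal(K)$ with $H\cap\langle\sigma\rangle\neq1$ contains $\hat F_2$ or has an ample fixed field.
\end{enumerate}
\end{main}

\begin{remark}
These results fall short of Koenigsmann's conjecture, and of showing that every infinite field whose absolute Galois group omits $\hat F_2$ is ample. The existence of a PAC extension is used in an essential way. In particular nothing new is proved about fields with procyclic absolute Galois group, which by Theorem~\ref{thm:BS} have no nontrivial PAC extension.
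\end{remark}

\chapter{Preliminaries in Group Theory}
This chapter gives two criteria for a permutation group to be alternating or symmetric, and then explains how such groups produce free subgroups. Throughout the paper, homomorphisms and actions of profinite groups are continuous.

\section{Permutation Groups Containing a Cycle}
We need the following part of Jones' classification \cite[Theorem 1.2]{Jon}, which depends on the classification of finite simple groups.

\begin{theorem}[Jones]\label{thm:Jones}
Let $G\leq S_m$ be primitive and not contain $A_m$. Suppose that $G$ contains a cycle of length $m-f\geq2$, where $f\geq1$. Then either
\begin{enumerate}
\item $f=1$, and $m$ is a prime power or $m-1$ is a prime; or
\item $f=2$, and $m-1$ is a prime power.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:two}
Let $p\neq q$ be primes with $p$ odd. For infinitely many $j$ there is $b\geq 1$ with $q^b<p^j$ such that every subgroup of $S_{p^j}$ containing a $p^j$-cycle and a $q^b$-cycle contains $A_{p^j}$.
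\end{lemma}

\begin{proof}
The number $\log_pq$ is irrational, so its positive multiples are dense modulo $1$. Since $p>2$, there are pairs $(j,b)$ with $j$ arbitrarily large and
\[
p^{j-1}<q^b<p^j/2.
\]
Fix such a pair with $j\geq2$. Let $G$ contain a $p^j$-cycle and a $q^b$-cycle $c$, and let $\Delta$ be the support of $c$. The group $G$ is transitive.

Suppose that $G$ has a system of blocks of size $p^i$ with $0<i<j$. A block that meets both $\Delta$ and its complement is stable under $c$, so it contains $\Delta$. This is impossible, because $p^i<q^b$. Hence $\Delta$ is a union of blocks, and $p$ divides $q^b$. This contradiction shows that $G$ is primitive. As $c$ has at least three fixed points, Theorem~\ref{thm:Jones} applies.
\end{proof}

\begin{lemma}\label{lem:long}
Let $\ell$ be a prime and $k\geq1$. There are arbitrarily large integers $a$ with the following property. If $1\leq j\leq k$ and $G$ is a transitive group of degree $\ell^a+j$ containing an $\ell^a$-cycle, then $G$ has a quotient $A_m$ or $S_m$ with $m>\ell^a/k$.
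\end{lemma}

\begin{proof}
Let $a=2^h-1$ with $h$ large. Then $\ell^a>k$, and every integer $s$ with $\ell^a/k\leq\ell^s\leq\ell^a$ is larger than $3$ and is not a power of $2$. For such $s$ the number $\ell^s+1$ is not a prime power. Indeed, it is not a proper power by Mih\u ailescu's theorem \cite{Mih}, and it could be prime only if $\ell=2$ and $s$ were a power of $2$.

Choose a system of maximal proper blocks for $G$, of size $d\geq 1$. Then $d\leq(\ell^a+j)/2<\ell^a$. As in the previous proof, the support of the cycle and its complement are unions of blocks. Hence $d$ divides both $\ell^a$ and $j$. Write $\ell^a/d=\ell^s$; since $d\leq k$, the integer $s$ is in the range above.

The group induced by $G$ on the blocks is primitive of degree $m=\ell^s+j/d$. It contains an $\ell^s$-cycle with $j/d\geq1$ fixed points. In each exceptional case of Theorem~\ref{thm:Jones}, either $\ell^s$ is a prime or $\ell^s+1$ is a prime power. Neither holds, so the induced group is $A_m$ or $S_m$.
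\end{proof}

\section{Projective Groups}
Closed subgroups of projective profinite groups are projective, projective groups are torsion free, and projective pro-$\ell$ groups are free pro-$\ell$ \cite[Chapter 22]{FJ}. If $M/K$ is a PAC extension, then $K$ is infinite and $M$ is a PAC field, so $\Gal(M)$ is projective by a theorem of Ax \cite[Theorem 11.6.2]{FJ}.

\begin{lemma}\label{lem:Zp}
Let $\Gamma$ be a projective group whose order is divisible by $p$. Every open subgroup $\Gamma_1$ of $\Gamma$ has an open subgroup that maps onto $\Z_p$.
\end{lemma}

\begin{proof}
A $p$-Sylow subgroup of $\Gamma$ is nontrivial and torsion free, so it meets $\Gamma_1$ nontrivially. Hence some finite quotient of $\Gamma_1$ has a subgroup of order $p$. Its preimage $A$ is open and projective. The epimorphism $A\to\Z/p\Z$ therefore lifts to $A\to\Z_p$, and any such lift is surjective.
\end{proof}

\begin{lemma}\label{lem:free}
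Let $\Lambda$ be a profinite group that maps onto $A_m$ or $S_m$ for infinitely many $m$. Then every projective group $P$ of at most countable rank embeds in $\Lambda$.
\end{lemma}

\begin{proof}
The closed commutator subgroup $D$ of $\Lambda$ maps onto $A_m$ for all $m$ in an infinite set $I$ of integers $\geq5$. These groups are nonabelian, simple, and pairwise nonisomorphic. Hence $D\to\prod_{m\in I}A_m$ is surjective.

The group $P$ embeds in a countable product of finite groups. Embedding the factors in distinct $A_m$, we view $P$ as a closed subgroup of $\prod_{m\in I}A_m$. The preimage of $P$ in $D$ maps onto $P$, and this map has a section because $P$ is projective.
\end{proof}

\chapter{On the Galois Structure of PAC Extensions}
In this chapter $M/K$ is a PAC extension, $\Gamma=\Gal(M)$, and $\Lambda=\Gal(K)$. We show that a finite extension of $K$ has extensions with independently prescribed behavior at its various composita with $M$. Applying this twice produces alternating groups.

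\section{Descent Features}
For a point $x$ of a $\Lambda$-set we write $\Gamma_x$ and $\Lambda_x$ for its stabilizers. When $X$ is a single point, the next result is essentially Razon's theorem \cite{Raz}, and the proof extends his use of the generic polynomial.

\begin{proposition}\label{prop:extend}
Let $X$ be a finite transitive $\Lambda$-set, let $x_1,\dots,x_r\in X$ lie in distinct $\Gamma$-orbits, and let $\Phi_i$ be a $\Gamma_{x_i}$-set with $n\geq 1$ elements. Then there are a finite $\Lambda$-set $Y$ and a $\Lambda$-map $Y\to X$ whose fiber over $x_i$ is isomorphic to $\Phi_i$ as a $\Gamma_{x_i}$-set, for every $i$.
\end{proposition}

\begin{proof}
Adding trivial actions, we may assume that the $x_i$ represent all $\Gamma$-orbits. Let $L/K$ be the finite separable extension corresponding to $X$, and put $R=L\otimes_KM$. The map of $\Gamma$-sets
\[
\coprod_i\ \Gamma\times_{\Gamma_{x_i}}\Phi_i\longrightarrow X
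\]
corresponds to an \'etale $R$-algebra $E$ that is free of rank $n$. It suffices to find an \'etale $L$-algebra $E_0$ with $E_0\otimes_KM\cong E$ over $R$.

Let $V$ be the affine space over $M$ attached to the vector space $E$. Let $W$ be the affine space over $K$ whose $K$-points are the monic polynomials of degree $n$ over $L$. Both have dimension $n[L:K]$. The characteristic polynomial over $R$ defines a morphism $\nu\colon V\to W_M$. Over $K_s$ it becomes the product of $[L:K]$ copies of the map
\[
(z_1,\dots,z_n)\longmapsto\prod_{i=1}^n(T-z_i).
\]
Hence $\nu$ is dominant and separable.

Apply Definition~\ref{def:PAC} to the open subset of $V$ on which the discriminant of the characteristic polynomial is invertible. We obtain $z\in E$ whose characteristic polynomial $f$ lies in $L[T]$ and is separable. The map $R[T]/(f)\to E$ sending $T$ to $z$ is an isomorphism, as one sees after extending scalars from $M$ to $K_s$. So $E_0=L[T]/(f)$ is as required.
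\end{proof}

\section{Two Primes}

\begin{proposition}\label{prop:twoprimes}
Assume that $\Gamma\neq\Lambda$ and that the order of $\Gamma$ is divisible by two distinct primes. Then some open subgroup of $\Lambda$ maps onto $A_m$ or $S_m$ for infinitely many $m$.
\end{proposition}

\begin{proof}
Denote the primes by $p$ and $q$, with $p$ odd.

\medskip\noindent\textsc{Part A:} \textsl{Choice of the open subgroup.}
Let $U\neq\Lambda$ be an open subgroup containing $\Gamma$. The transitive $\Lambda$-set $X=\Lambda/U$ has a point $x_0$ fixed by $\Gamma$. Choose another point $x_1$ and put $\Gamma_1=\Gamma_{x_1}$. By Lemma~\ref{lem:Zp}, $\Gamma_1$ has open subgroups $A$ and $B$ that map onto $\Z_p$ and $\Z_q$, respectively. Since $\Gamma$ is infinite, it acts transitively on a finite set $\Phi_0$ of cardinality
\[
n\geq(\Gamma_1:A)+(\Gamma_1:B).
\]
Let $\Phi_1$ be the $\Gamma_1$-set of cardinality $n$ consisting of $\Gamma_1/A$, $\Gamma_1/B$, and fixed points.

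Proposition~\ref{prop:extend} gives a $\Lambda$-map $Y\to X$ with fibers $\Phi_0$ and $\Phi_1$ over $x_0$ and $x_1$. The group $\Lambda$ is transitive on $X$, and $\Gamma$ is transitive on the fiber over $x_0$. Hence $\Lambda$ is transitive on $Y$.

In the two chosen orbits of $\Phi_1$ pick points $y$ and $y'$ with $\Gamma_y=A$ and $\Gamma_{y'}=B$. An element of $\Gamma$ carrying $y$ to $y'$ would lie in $\Gamma_1$, so $y$ and $y'$ are in distinct $\Gamma$-orbits. We show that $\Lambda_y$ has the required quotients.

\medskip\noindent\textsc{Part B:} \textsl{Construction of the quotients.}
Let $(j,b)$ be as in Lemma~\ref{lem:two}. Let $A$ act on $p^j$ points through the group generated by a $p^j$-cycle, and let $B$ act on $p^j$ points through the group generated by a $q^b$-cycle. Proposition~\ref{prop:extend}, now applied to $Y$, gives a $\Lambda$-map $Z\to Y$ with these fibers over $y$ and $y'$.

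Choose $t\in\Lambda$ with $ty'=y$. Then $\Lambda_y$ contains both $A$ and $tBt^{-1}$, and $t$ carries the fiber over $y'$ to the fiber over $y$. Hence the group induced by $\Lambda_y$ on the fiber over $y$ contains a $p^j$-cycle and a $q^b$-cycle. It is $A_{p^j}$ or $S_{p^j}$ by Lemma~\ref{lem:two}. The subgroup $\Lambda_y$ does not depend on $j$, so the proof is complete.
\end{proof}

\chapter{Rational Points on Curves}
Here we prove Theorem~\ref{thm:points}. The first section specializes a symmetric cover with prescribed action of $\Gal(M)$. The second supplies the symmetric covers.

\section{Specializations}
The following is a special case of the lifting property \cite[Section 3.4]{BS}. We include its short proof.

\begin{lemma}\label{lem:twist}
Let $M/K$ be a PAC extension, $U$ a nonempty open subset of $\Aff^e_K$ with $e\geq1$, and $I\to U$ a finite \'etale cover of degree $n$ with geometric monodromy group $S_n$. Let $\Phi$ be a $\Gal(M)$-set with $n$ elements. Then there is $u\in U(K)$ such that $I_u(K_s)\cong\Phi$ as $\Gal(M)$-sets.
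\end{lemma}

\begin{proof}
Let $T$ be the finite \'etale $M$-scheme corresponding to $\Phi$, and let
\[
V=\operatorname{Isom}_{U_M}(T\times U_M,\,I_M).
\]
This scheme is finite \'etale over $U_M$. Over the algebraic closure it parametrizes the orderings of the fibers of $I$. It is therefore geometrically integral, by the assumption on the monodromy. Definition~\ref{def:PAC} gives a point of $V(M)$ above some $u\in U(K)$, that is, an isomorphism $T\cong(I_u)_M$.
\end{proof}

\section{Complete Linear Systems}
The next lemma is classical for smooth projective curves. Over an imperfect field a smooth curve need not have a smooth compactification, so we allow singularities.

\begin{lemma}\label{lem:monodromy}
Let $\bar C$ be a geometrically integral projective curve over $K$ and $C$ a nonempty smooth open subset. Let $\cL$ be a line bundle on $\bar C$ whose degree $n$ is sufficiently large in terms of $\bar C$. Then the general member of $|\cL|$ consists of $n$ distinct geometric points of $C$, and the geometric monodromy group of the universal divisor is $S_n$.
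\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Take $n$ so large that every line bundle of degree at least $n-4$ on $\bar C$ is globally generated and has vanishing $H^1$. Let $e=\dim|\cL|$. If $Z$ is an effective divisor on $C$ of degree $d\leq4$, then the members of $|\cL|$ containing $Z$ form a linear subspace of dimension $e-d$ with no base point outside $Z$.

It follows that
\[
R=\{(x,D)\in C\times|\cL| : D\geq2x\}
\]
is irreducible of dimension $e-1$. So the general member of $|\cL|$ is reduced, and it avoids the finite set $\bar C\smallsetminus C$. Likewise, the variety of triples $(x,y,D)$ with $x\neq y$ in $C$ and $D\geq x+y$ is irreducible. Hence the monodromy group is doubly transitive. It remains to find a transposition in it.

The map $R\to|\cL|$ has finite fibers. The members containing a divisor $3x$ or $2x+2y$, with $x,y\in C$, lie in a closed subset of dimension at most $e-2$. The pairs for which $D$ meets $\bar C\smallsetminus C$ form a proper closed subset of $R$. Hence there is a member
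\[
D=2x+x_3+\dots+x_n
\]
with $x,x_3,\dots,x_n$ distinct points of $C$.

The universal divisor $I\subseteq\bar C\times|\cL|$ is finite and flat over $|\cL|$. It is a projective bundle over $\bar C$, so it is smooth at $(x,D)$. Let $O$ be the henselization of the local ring of $|\cL|$ at $D$. Over $O$ the scheme $I$ splits into $n-2$ sections and the spectrum of a local algebra of rank $2$. That algebra is the henselization of $I$ at $(x,D)$, so it is a domain. Thus the absolute Galois group of the quotient field of $O$ fixes $n-2$ points of the generic divisor and interchanges the other two.
\end{proof}

\section{Proof of Theorem~\ref{thm:points}}
Embed $C$ as an open subset of a geometrically integral projective curve $\bar C$. Let $k$ be the greatest common divisor of the degrees of the closed points of $C$. These points are Cartier divisors on $\bar C$, so every multiple of $k$ is the degree of a line bundle on $\bar C$.

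Choose $a$ as in Lemma~\ref{lem:long}. Take it so large that Lemma~\ref{lem:monodromy} applies in all degrees above $\ell^a$, and that neither $A_m$ nor $S_m$ is a Galois group over $K$ for $m>\ell^a/k$. Choose $1\leq j\leq k$ such that $k$ divides $n=\ell^a+j$, and let $\cL$ be a line bundle of degree $n$.

Let $F$ be any finite set of closed points of $C$. There is a nonempty open subset $U$ of an affine chart of $|\cL|$ over which the universal divisor is \'etale and contained in $(C\smallsetminus F)\times U$. Since $\Gal(M)$ maps onto $\Z_\ell$, it acts on $n$ points through the group generated by an $\ell^a$-cycle. By Lemmas~\ref{lem:twist} and~\ref{lem:monodromy}, this action is realized on the geometric points of a $K$-rational divisor $D\in U(K)$.

Consider the action of $\Gal(K)$ on these $n$ points. The orbit $\Omega$ containing the support of the cycle has $\ell^a+j'$ elements, with $0\leq j'\leq j$. If $j'\geq1$, Lemma~\ref{lem:long} gives a quotient $A_m$ or $S_m$ of $\Gal(K)$ with $m>\ell^a/k$, contrary to the choice of $a$. Hence $j'=0$, and $\Omega$ is a closed point of $C$ of degree $\ell^a$. This proves the first assertion, and shows that $k$ divides $\ell^a$.

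Suppose now that $C$ has a closed point of degree prime to $\ell$. Then $k=1$, so $j=1$. The one point of $D$ outside $\Omega$ is defined over $K_s$ and fixed by $\Gal(K)$. It is thus a $K$-rational point of $C\smallsetminus F$. As $F$ was arbitrary, $C(K)$ is infinite. \qed

\begin{corollary}
Let $M/K$ be a PAC extension such that $\Gal(M)$ maps onto $\Z_p$ and onto $\Z_q$ for two distinct primes $p$, $q$. Then $K$ is PAC, or infinitely many alternating or symmetric groups are Galois groups over $K$ itself.
\end{corollary}

\begin{proof}
Assume that the second assertion fails, and let $C$ be a smooth geometrically integral $K$-curve. Theorem~\ref{thm:points} with $\ell=p$ gives a closed point of $p$-power degree. The same theorem with $\ell=q$ then shows that $C(K)$ is infinite. This suffices for $K$ to be PAC \cite[Theorem 11.2.3]{FJ}.
\end{proof}

\chapter{The Alternative and Its Applications}
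We now combine the last two chapters. We use the fact that PAC extensions are stable under algebraic base change: if $M/K$ is PAC and $L/K$ is algebraic, then $ML/L$ is PAC \cite[Section 2]{JR}.

\section{Proof of Theorem~\ref{thm:main}}
The second sentence of (a) follows from the first by Lemma~\ref{lem:free}. Assume that the first fails. The group $\Gal(M)$ is nontrivial and is a proper subgroup of $\Gal(K)$. By Proposition~\ref{prop:twoprimes} it is a pro-$\ell$ group for some prime $\ell$. Being projective, it is free pro-$\ell$, and so it maps onto $\Z_\ell$.

Taking $L=K$ in (a), we see that only finitely many alternating and symmetric groups are Galois groups over $K$. Theorem~\ref{thm:points} now gives the assertion of (b) about curves. Finally, a connected smooth curve with a rational point is geometrically integral, so $K$ is ample. \qed

\begin{corollary}
Let $M/K$ be a nontrivial PAC extension such that $\Gal(K)$ does not contain $\hat F_2$, and let $\ell$ be the prime of Theorem~\ref{thm:main}. Then the Brauer group of every separable algebraic extension $L$ of $K$ is an $\ell$-primary group.
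\end{corollary}

\begin{proof}
We may assume that $L/K$ is finite. Then $ML/L$ is PAC, and $\Gal(ML)$ is a nontrivial free pro-$\ell$ group. By Lemma~\ref{lem:free}, Theorem~\ref{thm:points} applies to $ML/L$. Since $L$ is infinite, a Severi--Brauer variety of positive dimension over $L$ contains a smooth geometrically integral curve, by Bertini's theorem. So it is split by an extension of $\ell$-power degree.
\end{proof}

The following statement concerns profinite groups only. For the definition of projective pairs see \cite[Chapter 5]{BS}.

\begin{corollary}
Let $(\Gamma,\Lambda)$ be a projective pair with $1\neq\Gamma\neq\Lambda$. Then $\Lambda$ contains $\hat F_2$, or $\Gamma$ is a free pro-$\ell$ group for some prime $\ell$.
\end{corollary}

\begin{proof}
Realize the pair by a PAC extension, using Theorem~\ref{thm:BS}(b), and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:random}}
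Let $\sigma$ satisfy the conclusions of Theorem~\ref{thm:JR}. Let $H$ be a closed subgroup of $\Gal(K)$ that meets $\langle\sigma\rangle$ nontrivially and does not contain $\hat F_2$. Denote its fixed field by $L$ and put $M=K_s(\sigma)L$. Then $M/L$ is PAC, and $\Gal(M)=H\cap\langle\sigma\rangle\neq1$.

If $M=L$, then $H\leq\langle\sigma\rangle$ and $L$ is a PAC field, hence ample. Otherwise $M/L$ is nontrivial, and Theorem~\ref{thm:main} shows that $L$ is ample and that $H\cap\langle\sigma\rangle$ is a pro-$\ell$ group. This proves (b). In neither case does $H$ properly contain $\langle\sigma\rangle\cong\hat\Z$, which proves (a). \qed

\begin{example}\label{ex:sharp}
We show that the second case of Theorem~\ref{thm:main} cannot be omitted, and that it goes beyond both PAC fields and Theorem~\ref{thm:CT}.

Fix a prime $\ell$ and let $\sigma\in\Gal(\Q)$ be as in Theorem~\ref{thm:JR}. Let $P$ be an $\ell$-Sylow subgroup of $\Gal(\Q)$ containing the $\ell$-part of $\langle\sigma\rangle$. The cyclotomic $\Z_p$-extensions give an epimorphism
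\[
\Gal(\Q)\longrightarrow\prod_{p\neq\ell}\Z_p
\]
whose kernel contains $P$. By the Frattini argument, some $\tau$ in the normalizer of $P$ maps to a topological generator. Let $K$ be the fixed field of $P\langle\tau\rangle$ and put $M=\Q_s(\sigma)K$.

Then $\Gal(K)$ is prosolvable, and its order is divisible by every prime. It is not projective, since $\operatorname{cd}P=\operatorname{cd}_\ell\Gal(\Q)\geq2$. Hence $K$ is not PAC, and in particular $M\neq K$. On the other hand $M/K$ is PAC, and $\Gal(M)\supseteq P\cap\langle\sigma\rangle\neq1$. So $M/K$ is a nontrivial PAC extension for which case (a) of Theorem~\ref{thm:main} fails. By case (b), $\Gal(M)\cong\Z_\ell$ and $K$ is ample.
\end{example}

\end{document}
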